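\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\cc}[1]{\textnormal{\textbf{#1}}}
\newcommand{\WMS}{\textnormal{\textsc{W-Max Sol}}}
\newcommand{\MS}{\textnormal{\textsc{Max Sol}}}
\newcommand{\CSP}{\textnormal{\textsc{Csp}}}
\newcommand{\opt}{\textnormal{\textsc{opt}}}
\newcommand{\dmax}{d_{\max}}
\newcommand{\dmin}{d_{\min}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\Opt}{Opt}
\DeclareMathOperator{\supp}{supp}

\title{Approximability of Maximum Solution\\ over Arbitrary Finite Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

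\begin{document}
\maketitle

\begin{abstract}
In the weighted \textsc{Maximum Solution} problem, variables take values in a finite set $D$ of natural numbers, and a non-negative linear function is to be maximised subject to constraints from a fixed language. Jonsson, Kuivinen, and Nordh [SIAM J. Comput., 38 (2008), pp.~329--365] conjectured that every language falls into one of five cases: the problem is in \cc{PO}, it is \cc{APX}-complete, it is \cc{poly-APX}-complete, it is \cc{NP}-hard to find a solution of non-zero measure, or it is \cc{NP}-hard to find any solution. We prove this conjecture for all finite domains and all constraint languages. The cases are separated by decidable conditions on polymorphisms of arity at most four. We also determine how the approximation ratio in the \cc{APX}-complete case depends on $|D|$, show that weights do not affect membership in \cc{PO}, and remove Szczepara's conjecture from the earlier classification of maximal constraint languages.
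\end{abstract}

\noindent\textbf{Keywords.} maximum solution, constraint satisfaction, approximation algorithms, polymorphisms

\noindent\textbf{AMS:} 08A70, 68Q17, 68W25, 90C27

\section{Introduction}

The problem \textsc{Max Ones}$(\Gamma)$ asks for a solution to a system of Boolean constraints, taken from a fixed set $\Gamma$, that sets as many variables as possible to $1$. Khanna, Sudan, Trevisan, and Williamson~\cite{KSTW} showed that only five degrees of approximability occur as $\Gamma$ varies. Jonsson, Kuivinen, and Nordh~\cite{JKN} extended the problem to larger domains, where it includes bounded integer programming, and conjectured that the same five degrees remain the only ones. The purpose of this article is to prove their conjecture.

We first give the definition. Fix a finite \emph{domain} $D\subset\mathbb N$. A \emph{constraint language} $\Gamma$ is a finite set of relations on $D$. An instance of $\CSP(\Gamma)$ has a set $V$ of variables and a set of constraints $R(v_1,\dots,v_k)$ with $R\in\Gamma$ and $v_i\in V$. The problem $\WMS(\Gamma)$ is the following.
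\begin{description}
\item[Instance:] An instance of $\CSP(\Gamma)$ and weights $w:V\to\mathbb N$, written in binary.
\item[Solution:] A map $\sigma:V\to D$ that satisfies every constraint.
\item[Measure:] $m(\sigma)=\sum_{v\in V}w(v)\sigma(v)$, to be maximised.
\end{description}
The restriction to instances in which every weight is $1$ is denoted $\MS(\Gamma)$.

\begin{example}
Let $D=\{0,1,2\}$ and $R=D^2\setminus\{(1,1),(2,2)\}$. Placing $R$ on the edges of a graph, a solution is a pair of disjoint independent sets, one worth twice as much per vertex as the other. Up to a constant factor, this is the independent set problem. We shall see that relations of this kind account for all \cc{poly-APX}-complete cases.
\end{example}

The approximability of $\WMS(\Gamma)$ has been classified for several families of languages. Besides the Boolean case, these are the homogeneous languages and the maximal languages with $|D|\le4$~\cite{JKN}, languages given by regular signed logic~\cite{JN}, and languages given by certain strictly simple or symmetric algebras~\cite{JT}. For maximal languages on larger domains, the classification in~\cite{JKN} assumes a conjecture of Szczepara~\cite{Szczepara}.

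Two of the four borderlines between the five cases have since been located for all languages. The theorem of Bulatov~\cite{Bulatov} and Zhuk~\cite{Zhuk} tells when a feasible solution can be found. Thapper and \v{Z}ivn\'y~\cite{TZ}, extending Uppman's result for three-element domains~\cite{Uppman}, determined when an optimal solution can be found, and proved \cc{NP}-hardness in all other cases; see also~\cite{KKR}. These theorems do not say how well the \cc{NP}-hard problems can be approximated. In particular, they leave room for approximation schemes, and for ratios strictly between constant and polynomial. Our results are as follows.

\medskip\noindent\underline{\textbf{Result 1.}}
The conjecture from~\cite[\S8]{JKN} holds for every constraint language (Theorem~\ref{thm:main}). The central new fact is a simple criterion for constant-factor approximation. Suppose that $0\in D$ and that solutions of non-zero measure can be found efficiently; we characterise this property too. If for each non-zero $a\in D$ there is a ternary polymorphism $t$ with
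\[
t(a,0,0)=t(0,a,0)\neq0,
\]
then $\WMS(\Gamma)$ is in \cc{APX}. Otherwise it is \cc{poly-APX}-complete. We also strengthen the \cc{NP}-hardness of Thapper and \v{Z}ivn\'y to \cc{APX}-hardness.

Our algorithm uses polymorphisms to merge many solutions, each known to be non-zero at just one variable, into a single solution. To keep the values from collapsing to $0$, it works inside minimal images of unary maps. This device is borrowed from the tame congruence theory of Hobby and McKenzie~\cite{HM}, although we need no results from that theory. The merging step generalises the $2$-approximation for affine Boolean constraints in~\cite{KSTW}.

\medskip\noindent\underline{\textbf{Result 2.}}
The ratios we obtain are sharp. In the \cc{poly-APX}-complete case, with $N$ variables of positive weight, the ratio $O(N)$ is achievable and $N^{1-\epsilon}$ is \cc{NP}-hard. In the \cc{APX}-complete case with $0\in D$, we achieve $2(|D|-1)$ times the quotient of the largest and smallest non-zero values. The factor $2(|D|-1)$ cannot be lowered for any domain size unless $\cc{P}=\cc{NP}$ (Theorem~\ref{thm:ratio}). In addition, $\MS(\Gamma)$ is in \cc{PO} if and only if $\WMS(\Gamma)$ is (Corollary~\ref{cor:unweighted}), which answers another question from~\cite[\S8]{JKN}.

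\medskip\noindent\underline{\textbf{Result 3.}}
The explicit classification of maximal constraint languages in~\cite{JKN} is valid on every finite domain, without Szczepara's conjecture (Theorem~\ref{thm:maximal}). Here we combine Result~1 with Brady's description of minimal clones~\cite{Brady}.

\medskip
We recall the necessary notions of approximability in \S\ref{sec:approx} and the algebraic tools in \S\ref{sec:algebra}. The borderlines of \cc{APX} and \cc{poly-APX} are found in \S\ref{sec:membership}, and \S\ref{sec:tractable} separates \cc{PO} from \cc{APX}-hardness. Results~1 and~2 are proved in \S\ref{sec:general} and Result~3 in \S\ref{sec:maximal}. Open questions are collected in \S\ref{sec:conclusions}.

\section{Approximability, Reductions, and Completeness}\label{sec:approx}

We follow the conventions of~\cite{JKN,KSTW}; see~\cite{ACG} for background. A solution $\sigma$ to an instance $I$ is \emph{$r$-approximate} if $r\cdot m(\sigma)\ge\opt(I)$. Algorithms are required to recognise instances that have no solution. The classes \cc{PO}, \cc{APX}, and \cc{poly-APX} consist of the \cc{NPO} problems that can be solved in polynomial time exactly, within a constant ratio, and within a polynomial ratio, respectively.

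A reduction consists of two polynomial-time maps. One sends an instance $I$ of the first problem to an instance $I'$ of the second, and the other sends each solution $\sigma'$ of $I'$ to a solution $\sigma$ of $I$.

\begin{definition}
A reduction is an \emph{$A$-reduction} if there is a constant $\alpha$ such that $\sigma$ is $\alpha r$-approximate whenever $\sigma'$ is $r$-approximate. It is an \emph{$L$-reduction} if there are constants $\beta,\gamma$ with $\opt(I')\le\beta\,\opt(I)$ and $\opt(I)-m(\sigma)\le\gamma(\opt(I')-m(\sigma'))$. It is an \emph{$S$-reduction} if $\opt(I')=\opt(I)$ and $m(\sigma)=m(\sigma')$.
\end{definition}

Hardness for \cc{poly-APX} is defined by $A$-reductions. Hardness for \cc{APX} is defined by $AP$-reductions, and to establish it one only needs an $L$-reduction from an \cc{APX}-complete problem~\cite{ACG}. \textsc{Independent Set} is \cc{poly-APX}-complete (see~\cite{KSTW}), and on $n$-vertex graphs it is \cc{NP}-hard to approximate within $n^{1-\epsilon}$ for every $\epsilon>0$~\cite{Zuckerman}. On cubic graphs it is \cc{APX}-complete~\cite{AK}. We write $\alpha(G)$ for the size of a largest independent set in $G$.

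One-element domains are trivial, so let $|D|\ge2$. Put $D^+=D\setminus\{0\}$, $\dmax=\max D$, and $\dmin=\min D^+$. The \emph{support} of a solution is $\supp\sigma=\{v\mid\sigma(v)\ne0\}$, and $w(X)$ is the total weight of a set $X$ of variables. A variable is \emph{live} if it lies in the support of some solution. If $L$ is the set of live variables, then
\begin{equation}\label{eq:live}
m(\sigma)\ge\dmin\,w(\supp\sigma)\qquad\text{and}\qquad\opt(I)\le\dmax\,w(L).
\end{equation}

\section{Algebraic Approach}\label{sec:algebra}

An operation $f:D^k\to D$ \emph{preserves} a relation $R$, and $R$ is \emph{invariant} under $f$, if applying $f$ coordinatewise to $k$ tuples of $R$ always gives a tuple of $R$. The operations preserving all relations in $\Gamma$ are its \emph{polymorphisms}. They form a \emph{clone} $\Pol(\Gamma)$, that is, a set of operations that contains the projections and is closed under composition. Applying a polymorphism to solutions of an instance gives another solution.

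We write $\Inv(F)$ for the set of relations invariant under all of $F$. We write $\langle\Gamma\rangle$ for the set of relations definable from $\Gamma$ using equality, conjunction, and existential quantification. For every set $\Gamma$ of relations, finite or not, a non-empty relation belongs to $\langle\Gamma\rangle$ if and only if it belongs to $\Inv(\Pol(\Gamma))$~\cite{PK}.

\begin{theorem}[{\cite[\S3]{JKN}}]\label{thm:pp}
If $\Gamma'\subseteq\langle\Gamma\rangle$ is finite, then $\WMS(\Gamma')$ has an $S$-reduction to $\WMS(\Gamma)$ that does not increase the number of variables of positive weight.
\end{theorem}

An operation $f$ is \emph{idempotent} if $f(x,\dots,x)=x$ for all $x$. We need two further kinds of operations, and we do not require them to be idempotent:
\begin{itemize}
\item a \emph{Siggers} operation is a $4$-ary $s$ with $s(x,y,z,x)=s(y,x,y,z)$;
\item a \emph{weak near-unanimity} operation is an $f$ with $f(y,x,\dots,x)=f(x,y,x,\dots,x)=\dots=f(x,\dots,x,y)$.
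\end{itemize}
If $s$ is a Siggers operation and $h$ is unary, then $h\circ s$ and $s(h(x_1),\dots,h(x_4))$ are Siggers operations too.

\begin{theorem}[\cite{Bulatov,Zhuk}, with \cite{BJK,Cohen,KMM,Siggers}]\label{thm:csp}
If $\Gamma$ has a Siggers polymorphism, then $\CSP(\Gamma)$ can be decided, and a solution found, in polynomial time. Otherwise $\CSP(\Gamma)$ is \cc{NP}-complete.
\end{theorem}

Let $\Opt(I)\subseteq D^V$ be the set of optimal solutions of $I$. Let $\cO(\Gamma)$ be the clone of operations that preserve $\Opt(I)$ for every instance $I$ of $\WMS(\Gamma)$. Taking all weights to be $0$ shows that $\cO(\Gamma)\subseteq\Pol(\Gamma)$. By~\cite[\S2.2]{TZ}, $\cO(\Gamma)$ is the \emph{support clone} of $\Gamma$ together with the unary cost function $\dmax-x$. This means that a $k$-ary operation belongs to $\cO(\Gamma)$ if and only if it has positive probability under some distribution $\omega$ on $k$-ary polymorphisms that satisfies
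\begin{equation}\label{eq:fpol}
\mathrm E_{f\sim\omega}[f(x_1,\dots,x_k)]\ge(x_1+\dots+x_k)/k\qquad\text{for all }x_1,\dots,x_k\in D.
\end{equation}

\begin{theorem}[{\cite[\S3]{TZ}}]\label{thm:tz}
If $\cO(\Gamma)$ contains weak near-unanimity operations of all arities $k\ge3$, then the third level of the Sherali--Adams relaxation decides feasibility and computes $\opt(I)$ for every instance $I$ of $\WMS(\Gamma)$.
\end{theorem}

This linear program has polynomial size, and the weights occur only in its objective function. Hence binary weights cause no difficulty.

A \emph{factor} of a clone is an invariant set $B\subseteq D$ with a surjection $\varphi:B\to G$ such that each operation of the clone induces a well-defined operation on $G$. It is a \emph{projection factor} if $G=\{0,1\}$ and all induced operations are projections. It is an \emph{affine factor} if $G$ is a non-trivial Abelian group, each induced operation has the form $\sum_j r_jx_j$ for endomorphisms $r_j$ of $G$ that sum to the identity, and $x-y+z$ is among the induced operations.

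\begin{theorem}[\cite{BJK,KMM,KKVW,Siggers,Szendrei,Valeriote}]\label{thm:factors}
Let $\mathcal C$ be a clone of idempotent operations on a finite set.
\begin{enumerate}
\item If $\mathcal C$ has no Siggers operation, then it has a projection factor.
\item If $\mathcal C$ has a Siggers operation and no affine factor, then it has weak near-unanimity operations of all arities $k\ge3$.
\end{enumerate}
\end{theorem}

Our classification uses four conditions on $\Gamma$.
\begin{description}
\item[(F)] $\Pol(\Gamma)$ contains a Siggers operation.
\item[(N)] For each $a\in D^+$, $\Pol(\Gamma)$ contains a Siggers operation $s$ such that $s(a,a,a,a)\ne0$.
\item[(A)] Either $0\notin D$, or for each $a\in D^+$, $\Pol(\Gamma)$ contains a ternary operation $t$ such that $t(a,0,0)=t(0,a,0)\ne0$.
\item[(P)] $\cO(\Gamma)$ contains a Siggers operation.
\end{description}
Note that (N) implies (F), and that the two coincide when $0\notin D$. All four conditions are decidable: the first three by enumeration, and (P) by linear programming using~\eqref{eq:fpol}.

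\section{Hardness and Membership Results}\label{sec:membership}

In this section we show that (N) governs membership in \cc{poly-APX} and that, given (N), condition (A) governs membership in \cc{APX}. Both arguments use the following notion.

Let $M$ be a set of maps $D\to D$ that contains the identity and is closed under composition. Call $b\in D^+$ \emph{terminal} for $M$ if, whenever $h\in M$ and $h(b)\ne0$, there is an $r\in M$ with $r(h(b))=b$.

\begin{lemma}\label{lem:terminal}
Every $a\in D^+$ is mapped to a terminal element by some member of $M$.
\end{lemma}
\begin{proof}
Write $Mx=\{h(x)\mid h\in M\}$, and choose $b\in Ma\cap D^+$ with $|Mb|$ least. If $c\in Mb\cap D^+$, then $c\in Ma$ and $Mc\subseteq Mb$. Hence $Mc=Mb$, and this set contains $b$.
\end{proof}

\subsection{Solutions of Non-zero Measure}

In the next two proofs, ``terminal'' refers to the unary polymorphisms of $\Gamma$, and $\Gamma_b$ denotes $\Gamma$ extended by the unary relation $\{b\}$.

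\begin{lemma}\label{lem:live}
Suppose that \textup{(N)} holds. Given a feasible instance, one can compute in polynomial time the set $L$ of live variables and, for each $v\in L$, a solution $\tau_v$ with $\tau_v(v)\ne0$. Consequently, $\WMS(\Gamma)$ is approximable within $N\dmax/\dmin$, where $N\ge1$ is the number of variables of positive weight.
\end{lemma}
\begin{proof}
Let $b$ be terminal, and take a Siggers polymorphism $s$ with $s(b,b,b,b)\ne0$. The map $x\mapsto s(x,x,x,x)$ is a unary polymorphism, so some unary polymorphism $r$ sends $s(b,b,b,b)$ back to $b$. Then $r\circ s$ is a Siggers polymorphism of $\Gamma_b$. By Theorem~\ref{thm:csp}, we can search in polynomial time for a solution that assigns $b$ to a given variable.

By Lemma~\ref{lem:terminal}, a variable is live if and only if some solution assigns a terminal value to it. Trying all terminal values gives $L$ and the solutions $\tau_v$. For the approximation, output $\tau_v$ for a heaviest $v\in L$, or any solution if $L=\emptyset$, and apply~\eqref{eq:live}. Feasibility is decidable because (N) implies (F).
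\end{proof}

\begin{lemma}\label{lem:nonzero}
If \textup{(N)} fails, then it is \cc{NP}-hard to decide whether an instance of $\WMS(\Gamma)$ has a solution of non-zero measure.
\end{lemma}
\begin{proof}
Let (N) fail at $a$, and let $h$ be a unary polymorphism with $b=h(a)$ terminal. If $\Gamma_b$ had a Siggers polymorphism $s$, then $s(h(x_1),\dots,h(x_4))$ would satisfy (N) at $a$. Thus $\CSP(\Gamma_b)$ is \cc{NP}-complete.

Given an instance $J$ of this problem, add a variable $y_d$ for each $d\in D$. Add the constraint $R(y_{d_1},\dots,y_{d_k})$ for each $R\in\Gamma$ and each $(d_1,\dots,d_k)\in R$. Identify all variables constrained by $\{b\}$ with $y_b$, and drop those constraints. Give weight $1$ to $y_b$ and weight $0$ to all other variables.

A solution of $J$ extends, by $y_d\mapsto d$, to a solution of measure $b>0$. Conversely, let $\sigma$ be a solution of non-zero measure. The map $d\mapsto\sigma(y_d)$ is a unary polymorphism that does not send $b$ to $0$. Hence there is a unary polymorphism $r$ with $r(\sigma(y_b))=b$, and $r\circ\sigma$ gives a solution of $J$.
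\end{proof}

\subsection{\cc{poly-APX}-hardness}

\begin{lemma}\label{lem:polyhard}
If \textup{(A)} fails, then $\WMS(\Gamma)$ is \cc{poly-APX}-hard. Moreover, for every $\epsilon>0$ it is \cc{NP}-hard to approximate within $N^{1-\epsilon}$, where $N$ is the number of variables of positive weight.
\end{lemma}
\begin{proof}
We have $0\in D$, and (A) fails at some $a\in D^+$. The relation
\[
Q=\{(t(a,0,0),\,t(0,a,0))\mid t\in\Pol(\Gamma)\text{ ternary}\}
\]
is invariant under $\Pol(\Gamma)$, so $Q\in\langle\Gamma\rangle$. The three projections show that $Q$ contains $(a,0)$, $(0,a)$, and $(0,0)$. By the choice of $a$, it contains no pair $(c,c)$ with $c\ne0$.

Given a graph $G$, make each vertex a variable of weight $1$ and put $Q$ on each edge, in either direction. Assigning $a$ to a largest independent set and $0$ elsewhere shows that the optimum is at least $a\cdot\alpha(G)$. Conversely, for any solution $\sigma$ and any $c\in D^+$, the set $\sigma^{-1}(c)$ is independent. The largest of these sets has at least $m(\sigma)/\sum_{c\in D}c$ elements. This is an $A$-reduction from \textsc{Independent Set} in which $N$ is the number of vertices. Theorem~\ref{thm:pp} completes the proof.
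\end{proof}

\subsection{Membership in \cc{APX}}\label{sec:apx}

\begin{theorem}\label{thm:apx}
If \textup{(N)} and \textup{(A)} hold, then $\WMS(\Gamma)$ is approximable within $(2|D|-1)\dmax/\dmin$.
\end{theorem}

The rest of this subsection proves the theorem. Fix a feasible instance, and compute a solution $\sigma_0$ together with the data of Lemma~\ref{lem:live}. Say that a set $X$ of variables has \emph{price} $\lambda$ if we can compute a solution $\sigma$ with $\lambda\cdot w(\supp\sigma)\ge w(X)$. A union of sets of prices $\lambda_1,\dots,\lambda_j$ has price $\lambda_1+\dots+\lambda_j$, as one sees by taking the solution with the heaviest support. By~\eqref{eq:live}, it suffices to show that $L$ has price $2|D|-1$.

If $0\notin D$, then $\sigma_0$ shows that $L$ has price $1$. If some unary polymorphism $h$ has $h(0)\ne0$, then the supports of $\sigma_0$ and $h\circ\sigma_0$ cover $V$, so $L$ has price $2$. From now on we assume that $0\in D$ and that every polymorphism maps $(0,\dots,0)$ to $0$.

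Let $\cP$ be the set of all operations of the form
\[
p(x_1,\dots,x_k)=t(x_1,\dots,x_k,0),\qquad t\in\Pol(\Gamma).
\]
This is a clone that contains $\Pol(\Gamma)$ and the constant $0$, and all its members preserve $\{0\}$. Let $\cM$ be the set of its unary members.

Members of $\cP$ need not be polymorphisms. We can nevertheless apply them on the set $Z=V\setminus\supp\sigma_0$. For $p$ and $t$ as above and solutions $\sigma_1,\dots,\sigma_k$, define
\[
p[\sigma_1,\dots,\sigma_k]=t(\sigma_1,\dots,\sigma_k,\sigma_0).
\]
This is a solution, and it agrees with $p(\sigma_1,\dots,\sigma_k)$ on $Z$.

\begin{lemma}\label{lem:local}
For each $a\in D^+$ there are a set $U_a\subseteq D$ containing $0$, a map $q_a\in\cM$, and a binary operation $p_a\in\cP$ such that
\begin{enumerate}
\item $q_a$ and $p_a$ take all their values in $U_a$, and $q_a(a)\ne0$; and
\item $p_a(x,0)\ne0$ and $p_a(0,x)\ne0$ for all $x\in U_a\setminus\{0\}$.
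\end{enumerate}
\end{lemma}
\begin{proof}
Choose $h\in\cM$ such that $b=h(a)$ is terminal for $\cM$. Among the members of $\cM$ that fix $b$, let $e$ have an image of least size. Put $U_a=e(D)$ and $q_a=e\circ h$. Then $0=e(0)\in U_a$ and $q_a(a)=b\ne0$.

We claim that any $g\in\cM$ with $g(b)=b$ and $g(D)\subseteq U_a$ permutes $U_a$. Indeed, $g\circ e$ fixes $b$ and has image $g(U_a)\subseteq U_a$, so $g(U_a)=U_a$ by the choice of $e$.

By (A), there is a polymorphism $t$ with $t(b,0,0)=t(0,b,0)=c\ne0$. The map $x\mapsto t(x,0,0)$ lies in $\cM$ and $b$ is terminal, so $r(c)=b$ for some $r\in\cM$. Define
\[
p_a(x,y)=e(r(t(x,y,0))).
\]
The maps $p_a(x,0)$ and $p_a(0,x)$ belong to $\cM$, fix $b$, and take their values in $U_a$. By the claim, both permute $U_a$. Since both fix $0$, part~2 follows.
\end{proof}

\begin{lemma}\label{lem:merge}
Let $X\subseteq Z$ and $a\in D^+$. Suppose that for each $v\in X$ we are given a solution $\rho_v$ with $\rho_v(Z)\subseteq U_a$ and $\rho_v(v)\ne0$. Then one can compute in polynomial time a solution $\eta$ with $\eta(Z)\subseteq U_a$ and $w(X\cap\supp\eta)\ge w(X)/2$.
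\end{lemma}
\begin{proof}
List the given solutions as $\rho_1,\dots,\rho_n$. Let $X_i$ be the set of those $v\in X$ for which $i$ is the last index with $\rho_i(v)\ne0$. These sets partition $X$. Start with $\eta_0=\sigma_0$. For $i=1,\dots,n$, let $\eta_i$ be whichever of the two solutions
\[
\eta_{i-1}\qquad\text{and}\qquad p_a[\eta_{i-1},\rho_i]
\]
has the greater weight of $X_i$ in its support. Each $\eta_i$ maps $Z$ into $U_a$.

Let $v\in X_i$. If $\eta_{i-1}(v)=0$, then the second candidate has the value $p_a(0,\rho_i(v))\ne0$ at $v$. So at least one candidate is non-zero at $v$, and therefore $w(X_i\cap\supp\eta_i)\ge w(X_i)/2$. In each later step $j$ we have $\rho_j(v)=0$, so a non-zero value $x$ at $v$ either stays or becomes $p_a(x,0)\ne0$. Hence $\eta=\eta_n$ is as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:apx}]
For $a\in D^+$, let $Z_a=\{v\in L\cap Z\mid\tau_v(v)=a\}$. Lemma~\ref{lem:merge}, applied to the solutions $\rho_v=q_a[\tau_v]$, shows that $Z_a$ has price $2$. The set $\supp\sigma_0$ has price $1$. Since
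\begin{equation}\label{eq:cover}
L=\supp\sigma_0\cup\bigcup_{a\in D^+}Z_a,
\end{equation}
the set $L$ has price $1+2(|D|-1)$.
\end{proof}

\section{Tractable Constraint Languages}\label{sec:tractable}

We now prove that (P) separates \cc{PO} from \cc{APX}-hardness. The tractable side is due to Thapper and \v{Z}ivn\'y~\cite{TZ}, and we follow them in working with sets of optimal solutions and passing to a core. The additional task is to obtain a reduction that preserves approximation, although non-optimal solutions may violate the relations defined by optimal ones.

\subsection{Relations Defined by Optimal Solutions}

For $R\subseteq D^k$ and $\lambda\in\mathbb N^k$, let $R_\lambda$ be the set of tuples of $R$ that maximise $\sum_i\lambda_ix_i$.

\begin{lemma}\label{lem:opt}
Let $R\subseteq D^k$ be non-empty and invariant under $\cO(\Gamma)$.
\begin{enumerate}
\item There is an instance $J$ with variables $x_1,\dots,x_k$, not necessarily distinct, such that $R=\{(\sigma(x_1),\dots,\sigma(x_k))\mid\sigma\in\Opt(J)\}$.
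\item For each $\lambda\in\mathbb N^k$, the relation $R_\lambda$ is invariant under $\cO(\Gamma)$.
\end{enumerate}
\end{lemma}
\begin{proof}
By definition, $\cO(\Gamma)$ is the clone of polymorphisms of the relations $\Opt(I)$. So $R$ is defined by an existentially quantified conjunction of atoms $\Opt(I_j)$, after equalities have been removed by identifying variables. Replace each atom by a copy of $I_j$ on its variables, adding up weights where variables coincide, and call the result $J$. The measure of a solution of $J$ is at most $\sum_j\opt(I_j)$, with equality exactly when all atoms hold. Equality is attained because $R\ne\emptyset$. This proves part~1.

For part~2, multiply the weights of $J$ by an integer larger than $\dmax\sum_i\lambda_i$, and then add $\lambda_i$ to the weight of $x_i$. The optimal solutions of the new instance project onto $R_\lambda$.
\end{proof}

Let $C$ be the set of all $c\in D$ such that $f(c,\dots,c)=c$ for every $f\in\cO(\Gamma)$. Let $\Gamma'$ be the language on $C$ obtained by restricting each relation of $\Gamma$ to $C$. For an instance $I$ over $\Gamma$, let $I'$ be the corresponding instance over $\Gamma'$. The solutions of $I'$ are the solutions of $I$ with values in $C$.

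\begin{lemma}\label{lem:core}
The set $C$ is non-empty, and every solution of $I$ can be turned in polynomial time into a solution of $I'$ of at least the same measure. All operations in $\cO(\Gamma')$ are idempotent, and $\Gamma'$ satisfies \textup{(P)} if and only if $\Gamma$ does.
\end{lemma}
\begin{proof}
View the unary members of $\cO(\Gamma)$ as tuples indexed by $D$. They form a relation $E$ that is invariant under $\cO(\Gamma)$ and contains the identity map. Let $\lambda\in\mathbb N^D$. Apply Lemma~\ref{lem:opt}(2) to $E$ with $\lambda$, and then repeatedly with each unit vector in turn. What remains is an invariant relation with a single tuple $e\in E_\lambda$. Invariance of $\{e\}$ means that $e(D)\subseteq C$, and $e\in E_\lambda$ gives
\[
\sum_{d\in D}\lambda_d\,e(d)\ge\sum_{d\in D}\lambda_d\,d.
\]
Given a solution $\sigma$, take $\lambda_d=w(\sigma^{-1}(d))$. Then $e\circ\sigma$ is a solution of $I'$ with $m(e\circ\sigma)\ge m(\sigma)$. A suitable $e$ is found by trying all members of $E$. In particular, $\Opt(I')=\Opt(I)\cap C^V$.

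For $c\in C$, Lemma~\ref{lem:opt}(1) gives a feasible instance $J$ with a variable that equals $c$ in all optimal solutions. The same is true of $J'$, so $\cO(\Gamma')$ is idempotent.

Finally, fix $e\in E$ with $e(D)\subseteq C$. It maps $\Opt(I)$ into $\Opt(I')$ for every $I$. Hence, if $s\in\cO(\Gamma)$, then the restriction of $e\circ s$ to $C$ lies in $\cO(\Gamma')$. If $s\in\cO(\Gamma')$, then $s(e(x_1),\dots,e(x_4))$ lies in $\cO(\Gamma)$. Both constructions preserve the Siggers identity.
\end{proof}

It follows that $\WMS(\Gamma)$ and $\WMS(\Gamma')$ reduce to each other with the same optimum and no loss of measure. We may therefore assume below that $\cO(\Gamma)$ is idempotent.

\subsection{Tractability}

\begin{lemma}\label{lem:noaffine}
If $\cO(\Gamma)$ is idempotent, then it has no affine factor.
\end{lemma}
\begin{proof}
Suppose that $\varphi:B\to G$ is an affine factor, and put $h(\gamma)=\max\varphi^{-1}(\gamma)$. The function $h$ is injective. Adding a constant to $\varphi$ does not change the induced operations, so we may assume that $h$ is largest at $0_G$. Fix $\delta\in G\setminus\{0_G\}$ and $n=3\dmax$. The relation
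\[
R=\{x\in B^n\mid\varphi(x_1)+\dots+\varphi(x_n)=\delta\}
\]
is invariant under $\cO(\Gamma)$, and hence so is $R_{(1,\dots,1)}$. The image $T\subseteq G^n$ of the latter under $\varphi$ is the set of maximisers of $\sum_ih(\gamma_i)$ subject to $\sum_i\gamma_i=\delta$. Thus $T$ is closed under $x-y+z$ and under permutations of the coordinates.

Compared with $n\cdot h(0_G)$, each non-zero coordinate loses at least $1$, while the tuple $(\delta,0_G,\dots,0_G)$ loses at most $\dmax$ in total. So every tuple in $T$ has between $1$ and $\dmax$ non-zero coordinates. Take a tuple with the greatest number $j$ of them, and three permuted copies whose sets of non-zero coordinates are disjoint. Applying $x-y+z$ to these gives a tuple of $T$ with $3j>j$ non-zero coordinates, a contradiction.
\end{proof}

\begin{theorem}\label{thm:po}
If \textup{(P)} holds, then $\WMS(\Gamma)$ is in \cc{PO}.
\end{theorem}
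\begin{proof}
Assume that $\cO(\Gamma)$ is idempotent. By Lemma~\ref{lem:noaffine} and Theorems~\ref{thm:factors}(2) and~\ref{thm:tz}, optimal values can be computed in polynomial time. To obtain a solution, let $V=\{v_1,\dots,v_n\}$ and $K=\dmax+2$, and replace each weight $w(v_i)$ by $K^nw(v_i)+K^{n-i}$. The last $n$ digits of the new optimum, written in base $K$, are the values of an optimal solution to the original instance.
\end{proof}

\subsection{\cc{APX}-hardness}

\begin{theorem}\label{thm:apxhard}
If \textup{(P)} fails, then $\WMS(\Gamma)$ is \cc{APX}-hard, even when the weights are bounded by a constant.
\end{theorem}
\begin{proof}
Assume that $\cO(\Gamma)$ is idempotent. By Theorem~\ref{thm:factors}(1), it has a projection factor $\varphi:B\to\{0,1\}$. Let $B_i=\varphi^{-1}(i)$ and $b_i=\max B_i$, with the labels chosen so that $b_0<b_1$. The relation $R=B^2\setminus B_1^2$ is invariant under $\cO(\Gamma)$. Let $J$, with variables $x$ and $y$, define $R$ as in Lemma~\ref{lem:opt}(1). Since $(b_0,b_1)\in R$, these two variables are distinct.

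Let $G=(W,E)$ be a cubic graph. We build an instance $I$ in which each vertex is a variable of initial weight $1$. For each edge $uv$, add a copy of $J$ with $x=u$, $y=v$, and all other variables new. Multiply the weights of each copy by $2\dmax$ and add them to the weights already present. Put
\[
K=2\dmax\,\opt(J)\,|E|+b_0|W|.
\]
Given an independent set $X$, assign $b_1$ to $X$ and $b_0$ to the other vertices. This extends to an optimal solution on every copy of $J$, so we obtain a solution of measure $K+(b_1-b_0)|X|$.

Conversely, let $\sigma$ be any solution of $I$. Let $F$ be the set of edges on whose copies $\sigma$ is not optimal. Let $X$ be the set of vertices that are not incident with $F$ and have values in $B_1$. The values on each edge outside $F$ form a pair in $R$. Hence $X$ is independent, and each vertex outside $X$ that is not incident with $F$ has a value in $B_0$. At most $2|F|$ vertices are incident with $F$, so
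\[
\sum_{v\in W}\sigma(v)\le b_0|W|+(b_1-b_0)|X|+2\dmax|F|.
\]
The copies of $J$ contribute at most $2\dmax(\opt(J)|E|-|F|)$. Adding up, we get $m(\sigma)\le K+(b_1-b_0)|X|$.

It follows that $\opt(I)=K+(b_1-b_0)\alpha(G)$ and $\alpha(G)-|X|\le\opt(I)-m(\sigma)$. Since $K=O(|W|)$ and $\alpha(G)\ge|W|/4$, this is an $L$-reduction.
\end{proof}

\section{Arbitrary Constraint Languages}\label{sec:general}

We can now state the classification.

\begin{theorem}\label{thm:main}
Let $\Gamma$ be a constraint language over a finite domain $D\subset\mathbb N$ with $|D|\ge2$.
\begin{enumerate}
\item If \textup{(P)} holds, then $\WMS(\Gamma)$ is in \cc{PO};
\item else if \textup{(N)} and \textup{(A)} hold, then it is \cc{APX}-complete;
\item else if \textup{(N)} holds, then it is \cc{poly-APX}-complete;
\item else if \textup{(F)} holds, then a feasible solution can be found in polynomial time, but finding one of non-zero measure is \cc{NP}-hard;
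\item otherwise, finding a feasible solution is \cc{NP}-hard.
\end{enumerate}
In case~3, the problem is approximable within $O(N)$ and \cc{NP}-hard to approximate within $N^{1-\epsilon}$ for every $\epsilon>0$, where $N$ is the number of variables of positive weight. It is decidable which case applies to a given $\Gamma$.
\end{theorem}
\begin{proof}
Case~1 is Theorem~\ref{thm:po}, and case~2 follows from Theorems~\ref{thm:apx} and~\ref{thm:apxhard}. In case~3, condition (A) fails, so Lemmas~\ref{lem:live} and~\ref{lem:polyhard} apply. Case~4 follows from Theorem~\ref{thm:csp} and Lemma~\ref{lem:nonzero}, and case~5 from Theorem~\ref{thm:csp}. Decidability was noted in \S\ref{sec:algebra}.
\end{proof}

In particular, unless $\cc{P}=\cc{NP}$, no problem $\WMS(\Gamma)$ outside \cc{PO} has a polynomial-time approximation scheme. Likewise, a ratio of $N^{1-\epsilon}$ can always be improved to a constant.

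\subsection{The Constant in the \cc{APX}-complete Case}

If $0\notin D$, every solution is $\dmax/\dmin$-approximate. If $0\in D$, the bound of Theorem~\ref{thm:apx} can be improved slightly, and the resulting factor is the right one.

\begin{theorem}\label{thm:ratio}
Let $0\in D$ and $k=|D|-1\ge1$.
\begin{enumerate}
\item If $\Gamma$ satisfies \textup{(N)} and \textup{(A)}, then $\WMS(\Gamma)$ is approximable within $2k\cdot\dmax/\dmin$.
\item Some $\Gamma$ over $D$ satisfies \textup{(N)} and \textup{(A)}, and yet $\WMS(\Gamma)$ is \cc{NP}-hard to approximate within $2k-\epsilon$ for every $\epsilon>0$.
\end{enumerate}
\end{theorem}

For $D=\{0,K,K+1,\dots,K+k-1\}$, the two bounds meet as $K\to\infty$. For $D=\{0,1\}$, both give the known threshold $2$. In the proofs, we identify each set $\{0,c\}$ with $\mathbb Z_2$ and write $\oplus$ for its addition.

\begin{proof}[Proof of part 1]
We keep the notation and assumptions of \S\ref{sec:apx}; the cases set aside there already have price at most $2$. The decomposition~\eqref{eq:cover} has total price $2k+1$, and we must save $1$.

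Suppose that $g(a)=a'\notin\{0,a\}$ for some $g\in\cM$ and $a\in D^+$. Replacing $\tau_v$ by $g[\tau_v]$ for $v\in Z_a$ merges $Z_a$ into $Z_{a'}$, which saves $2$. Suppose next that some $U_a$ contains an element $a'\notin\{0,a\}$. Using $\rho_v=p_a[\tau_v,\sigma_0]$ for $v\in Z_{a'}$, Lemma~\ref{lem:merge} shows that $Z_a\cup Z_{a'}$ has price $2$, which again saves $2$. So we may assume that
\[
g(a)\in\{0,a\}\quad\text{and}\quad U_a=\{0,a\}\qquad\text{for all }g\in\cM,\ a\in D^+.
\]
Then $\cP$ preserves each set $\{0,a\}$, because the value of any member of $\cP$ at a tuple over $\{0,a\}$ equals $g(a)$ for some $g\in\cM$.

Let $H$ be the set of elements of $D^+$ that are fixed by all unary polymorphisms. The composition $e$ of all unary polymorphisms fixes $H$ pointwise and sends everything else to $0$. We choose $\sigma_0$ from the outset with values in $H\cup\{0\}$, by applying $e$. If $H=\emptyset$, then $\supp\sigma_0$ is empty and we save $1$.

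So let $c\in H$. If some member of $\cP$ acts as $\max$ on $\{0,c\}$, then merging all the solutions $q_c[\tau_v]$ with it shows that $Z_c$ has price $1$, and we are done. Assume that no member does. Then $p_c$ acts as $\oplus$ on $\{0,c\}$. Moreover, all members of $\cP$ act linearly on $\{0,c\}$. Indeed, from a non-linear one we could obtain $xy$ plus linear terms, by choosing a minimal monomial of degree at least two, substituting $0$ for the other variables, and identifying variables. Together with $\oplus$, this would give $\max$. Two cases remain.

\emph{Case $H=\{c\}$.} Write $p_c(x,y)=t(x,y,0)$ with $t\in\Pol(\Gamma)$. On $\{0,c\}$ the operation $t$ is linear and idempotent, so it is $x\oplus y\oplus z$. The solutions $\sigma_0$ and $\rho_v=e\circ\tau_v$, for $v\in Z_c$, take all their values in $\{0,c\}$. Run the procedure of Lemma~\ref{lem:merge} on $X=Z_c\cup\supp\sigma_0$, now placing $v$ in $X_i$ when $i$ is the last index with $\rho_i(v)\ne\sigma_0(v)$. The two candidates $\eta_{i-1}$ and $\eta_{i-1}\oplus\rho_i\oplus\sigma_0$ differ at each $v\in X_i$, and later steps do not change $v$. A variable of $X$ that lies in no $X_i$ belongs to $\supp\sigma_0$ and keeps the value $c$. Thus $X$ has price $2$ instead of $3$.

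\emph{Case $|H|\ge2$.} Take $c'\in H\setminus\{c\}$, write $p_{c'}(x,y)=t'(x,y,0)$ with $t'\in\Pol(\Gamma)$, and put $r(x,y)=t'(y,x,x)$. Then $r(0,c')=p_{c'}(c',0)=c'$. Also $r(0,c)=p_{c'}(c,0)$ lies in $\{0,c'\}\cap\{0,c\}=\{0\}$, and $r(c,c)=c$. By linearity, $r(c,0)=c$. Let $\eta$ and $\eta'$ be the solutions given by Lemma~\ref{lem:merge} for $Z_c$ and $Z_{c'}$. On $Z$ they take values in $\{0,c\}$ and $\{0,c'\}$, respectively. Hence a variable of $Z$ that is non-zero in one of them is non-zero in at least two of $\eta$, $\eta'$, and $r(\eta,\eta')$. Such variables have total weight at least $w(Z_c\cup Z_{c'})/2$. So $Z_c\cup Z_{c'}$ has price $3$ instead of $4$.
\end{proof}

\begin{proof}[Proof of part 2]
Let $\Gamma$ consist of the following relations. For each $c\in D^+$, take $E_c=\{(x,y,x\oplus y)\mid x,y\in\{0,c\}\}$. For distinct $c,c'\in D^+$, take the relation $G_{c,c'}$ of those tuples
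\[
(z,z',y_1,y_2,y_3)\in\{0,c\}\times\{0,c'\}\times\{0,\dmax\}^3
\]
in which $z=0$, or $z'=0$, or exactly one $y_i$ is non-zero.

Let $\pi_c$ fix $c$ and send all other elements to $0$. The operation $\pi_c(x)\oplus\pi_c(y)$ preserves $E_c$, and sends tuples of any other $E_{c'}$ to the zero tuple. It preserves each $G_{c',c''}$, since it makes at least one of the first two coordinates zero. Thus it is a polymorphism, and it witnesses (A) at $c$. The Siggers operation $\pi_c(x_2)\oplus\pi_c(x_3)\oplus\pi_c(x_4)$ witnesses (N) at $c$.

Fix $\delta>0$. By H{\aa}stad's theorem~\cite{Hastad}, an instance $\Phi$ of \textsc{Positive-1-in-3-Sat} can be mapped in polynomial time to equations $\ell_i(x)=b_i$, $1\le i\le n$, over $\mathbb Z_2$, each with exactly three variables, with the following property. If $\Phi$ is satisfiable, some $x$ satisfies a fraction at least $1-\delta$ of them. Otherwise, every $x$ satisfies a fraction at most $1/2+\delta$, and hence also at least $1/2-\delta$, as one sees by complementing $x$. With a new variable $u$, consider the $n^2$ linear forms
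\[
z_{ij}=\ell_i(x)\oplus\ell_j(x)\oplus(b_i\oplus b_j\oplus1)u.
\]
If $u=1$ and $x$ satisfies a fraction $\theta$ of the equations, then a fraction $\theta^2+(1-\theta)^2$ of the forms equal $1$. If $u=0$, then at most half of them do. So the best attainable fraction is at least $1-2\delta$ if $\Phi$ is satisfiable, and at most $1/2+2\delta^2$ if not.

For each $c\in D^+$, use $E_c$ and auxiliary variables to build a separate copy of this system over $\{0,c\}$. Give its variables $z_{ij}^c$ the weight $K/c$, where $K=\prod_{d\in D^+}d$, and give all other variables weight $0$. Add the constraint $G_{c,c'}(z_{ij}^c,z_{i'j'}^{c'},y_1,y_2,y_3)$ for all $c\ne c'$, all $i,j,i',j'$, and all clauses $(y_1,y_2,y_3)$ of $\Phi$.

If $\Phi$ is satisfiable, the optimum is at least $k(1-2\delta)Kn^2$. If it is not, then in any solution at most one copy contributes to the measure, so the optimum is at most $(1/2+2\delta^2)Kn^2$. The quotient tends to $2k$ as $\delta\to0$.
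\end{proof}

\subsection{The Unweighted Problem}

\begin{corollary}\label{cor:unweighted}
$\MS(\Gamma)$ is in \cc{PO} if and only if $\WMS(\Gamma)$ is in \cc{PO}.
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:po}, we only need to consider the case where (P) fails and $\MS(\Gamma)$ is in \cc{PO}. We use the copying construction of~\cite{KSTW}. Let $I$ be an instance with $n$ variables and bounded weights, and put $K=n\dmax+1$. Replace each variable $v$ by $Kw(v)+1$ copies of weight $1$. Replace each constraint by all constraints obtained by choosing a copy in each position. The resulting instance has polynomial size, and its optimum is at least $K\opt(I)$.

Given an optimal solution of it, assign to each $v$ the largest value among its copies. This is a solution $\sigma$ of $I$ with $Km(\sigma)+n\dmax\ge K\opt(I)$, so $\sigma$ is optimal. Theorem~\ref{thm:apxhard} now gives $\cc{P}=\cc{NP}$, and then $\WMS(\Gamma)$ is in \cc{PO} as well.
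\end{proof}

\section{Maximal Constraint Languages}\label{sec:maximal}

A language $\Gamma$ is \emph{maximal} if $\langle\Gamma\rangle$ is maximal among the proper sets of relations of this form. Equivalently, $\Pol(\Gamma)$ is a \emph{minimal clone}: it contains non-projections, and each of them generates it. The classification in~\cite[\S6]{JKN} relies on Szczepara's conjecture in just one case, namely when $\langle\Gamma\rangle=\Inv(f)$ for a binary commutative idempotent operation $f$. We settle this case.

Following~\cite{JKN}, call $\Gamma$ \emph{generalised max-closed} if it has a binary polymorphism $g$ such that $g(a,a)\ge a$ for all $a$, and such that $a\ne b$ and $g(a,b)\le\min(a,b)$ imply $g(b,a)>\max(a,b)$. For such languages, $\WMS(\Gamma)$ is in \cc{PO}~\cite[\S5]{JKN}.

\begin{theorem}\label{thm:maximal}
Let $\Gamma$ be a maximal constraint language over any finite domain, with $\langle\Gamma\rangle=\Inv(f)$ for a binary commutative idempotent operation $f$.
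\begin{enumerate}
\item If $\Gamma$ is generalised max-closed, then $\WMS(\Gamma)$ is in \cc{PO};
\item else if $0\notin D$, or $f(0,b)>0$ for all $b\in D^+$, then it is \cc{APX}-complete;
\item otherwise, it is \cc{poly-APX}-complete.
\end{enumerate}
\end{theorem}

We use a theorem of Brady~\cite[Theorem~1]{Brady}. A minimal clone that contains an idempotent Siggers operation is the clone of an affine algebra, is generated by a majority operation, or is the clone of a \emph{spiral}. In a spiral, every invariant set generated by two distinct elements either has size two or maps homomorphically onto the free semilattice $\{x,y,xy\}$.

\begin{lemma}\label{lem:genmax}
If $\Gamma$ is as in Theorem~\ref{thm:maximal} and satisfies \textup{(P)}, then it is generalised max-closed.
\end{lemma}
\begin{proof}
A Siggers operation is not a projection, so $\cO(\Gamma)=\Pol(\Gamma)$ by minimality. This clone is idempotent, and it is not affine by Lemma~\ref{lem:noaffine}. It is not generated by a majority operation, since all its binary members would then be projections. So it is the clone of a spiral.

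Call an invariant set or relation \emph{small} if it is minimal among those with at least two elements. Every small subset of $D$ has exactly two elements. Otherwise it would map onto $\{x,y,xy\}$, and the preimage of $\{x,xy\}$ would contradict minimality. Next, $f$ acts as $\max$ on every invariant set $\{a,b\}$ with $a<b$. Otherwise it acts as $\min$ and preserves $R=\{(a,a),(a,b),(b,a)\}$ but not $R_{(1,1)}$, contrary to Lemma~\ref{lem:opt}(2).

Let $R$ be a non-empty invariant relation and $\lambda$ a vector of positive integers. We claim that $|R_\lambda|=1$. If not, $R_\lambda$ contains a small relation $S$. Project $S$ to a coordinate on which it is not constant. The fibres are proper invariant subsets of $S$, by idempotence, so the projection is injective and its image is small. Hence $S=\{u,v\}$. Each set $\{u_i,v_i\}$ is invariant, so $f(u,v)$ is the coordinatewise maximum of $u$ and $v$. Since $u\ne v$ and both lie in $R_\lambda$, this tuple of $R$ has a larger $\lambda$-value than they do, a contradiction.

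Thus every positive rational $\lambda$ has a unique maximiser in $R$. It is the same for all such $\lambda$, because a change of maximiser along a segment between two of them would produce a tie at a rational point. Letting $\lambda$ tend to each unit vector shows that this maximiser is the coordinatewise greatest tuple of $R$.

Apply this to the relation, indexed by $D^2$, whose tuples are the binary polymorphisms. Its greatest member $g$ dominates both projections. Hence $g(a,b)\ge\max(a,b)$ for all $a,b$, and $\Gamma$ is generalised max-closed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:maximal}]
Part~1 is known. In the other two cases, (P) fails by Lemma~\ref{lem:genmax}. The operation $s(x_1,x_2,x_3,x_4)=f(x_1,x_2)$ is an idempotent Siggers polymorphism, so (N) holds. In case~2, the operation $t(x,y,z)=f(x,y)$ gives (A). In case~3, we have $f(0,b)=0$ for some $b\in D^+$. Then $\{(0,0),(0,b),(b,0)\}$ is invariant, so (A) fails at $b$. Now apply Theorem~\ref{thm:main}.
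\end{proof}

\section{Conclusions}\label{sec:conclusions}

The five degrees of approximability found for Boolean languages are the only ones that $\WMS$ exhibits over any finite domain. Several finer questions remain.

Theorem~\ref{thm:ratio} concerns the worst language on a given number of values. We have not determined the approximation threshold of each individual language in case~2 of Theorem~\ref{thm:main}.

Case~4 of Theorem~\ref{thm:main} does not carry over to the unweighted problem. Let $D=\{0,1,2,3\}$ and
\[
R=\{(2,1,1),(1,2,1),(1,1,2),(0,0,0)\}\times\{3\}.
\]
Feasibility for $\{R\}$ is easy to decide, and every solution assigns $3$ to the last variable of each constraint. So $\MS(\{R\})$ is in \cc{poly-APX}. With weights, we may give those last variables weight $0$. Finding a solution of non-zero measure then amounts to solving a connected instance of \textsc{Positive-1-in-3-Sat}, which is \cc{NP}-hard. It is open for which languages in case~4 the unweighted problem is in \cc{poly-APX}.

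Finally, the algorithm of \S\ref{sec:apx} depends on there being only one worthless value. It would be interesting to classify objectives $\sum_vw(v)g(\sigma(v))$ in which $g$ vanishes at several points. For minimisation with arbitrary unary costs, constant-factor approximability is understood only for certain families of languages~\cite{DHL,KZ}.

\begin{thebibliography}{99}
\small

\bibitem{AK} P.~Alimonti and V.~Kann, \emph{Some APX-completeness results for cubic graphs}, Theoret. Comput. Sci., 237 (2000), pp.~123--134.

\bibitem{ACG} G.~Ausiello, P.~Crescenzi, G.~Gambosi, V.~Kann, A.~Marchetti-Spaccamela, and M.~Protasi, \emph{Complexity and Approximation}, Springer, 1999.

\bibitem{Brady} Z.~Brady, \emph{Examples, counterexamples, and structure in bounded width algebras}, arXiv:1909.05901.

\bibitem{Bulatov} A.~Bulatov, \emph{A dichotomy theorem for nonuniform CSPs}, in Proc. FOCS 2017, pp.~319--330.

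\bibitem{BJK} A.~Bulatov, P.~Jeavons, and A.~Krokhin, \emph{Classifying the complexity of constraints using finite algebras}, SIAM J. Comput., 34 (2005), pp.~720--742.

\bibitem{Cohen} D.~Cohen, \emph{Tractable decision for a constraint language implies tractable search}, Constraints, 9 (2004), pp.~219--229.

\bibitem{DHL} I.~DeHaan, N.~Huang, and E.~Lee, \emph{On the constant-factor approximability of minimum cost constraint satisfaction problems}, in Proc. APPROX 2025.

\bibitem{Hastad} J.~H{\aa}stad, \emph{Some optimal inapproximability results}, J. ACM, 48 (2001), pp.~798--859.

\bibitem{HM} D.~Hobby and R.~McKenzie, \emph{The Structure of Finite Algebras}, Contemp. Math. 76, AMS, 1988.

\bibitem{JKN} P.~Jonsson, F.~Kuivinen, and G.~Nordh, \emph{Approximability of integer programming with generalised constraints}, arXiv:cs/0602047. Journal version: \emph{MAX ONES generalized to larger domains}, SIAM J. Comput., 38 (2008), pp.~329--365. Section numbers refer to the arXiv version.

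\bibitem{JN} P.~Jonsson and G.~Nordh, \emph{Approximability of clausal constraints}, Theory Comput. Syst., 46 (2010), pp.~370--395.

\bibitem{JT} P.~Jonsson and J.~Thapper, \emph{Approximability of the maximum solution problem for certain families of algebras}, in Proc. CSR 2009.

\bibitem{KMM} K.~Kearnes, P.~Markovi\'c, and R.~McKenzie, \emph{Optimal strong Mal'cev conditions for omitting type 1 in locally finite varieties}, Algebra Universalis, 72 (2014), pp.~91--100.

\bibitem{KSTW} S.~Khanna, M.~Sudan, L.~Trevisan, and D.~P. Williamson, \emph{The approximability of constraint satisfaction problems}, SIAM J. Comput., 30 (2001), pp.~1863--1920.

\bibitem{KKR} V.~Kolmogorov, A.~Krokhin, and M.~Rol\'inek, \emph{The complexity of general-valued CSPs}, SIAM J. Comput., 46 (2017), pp.~1087--1110.

\bibitem{KKVW} M.~Kozik, A.~Krokhin, M.~Valeriote, and R.~Willard, \emph{Characterizations of several Maltsev conditions}, Algebra Universalis, 73 (2015), pp.~205--224.

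\bibitem{KZ} M.~Kozik and S.~\v{Z}ivn\'y, \emph{Constant-factor approximation of MinCostCSP with a conservative majority polymorphism}, arXiv:2607.10667.

\bibitem{PK} R.~P\"oschel and L.~Kalu\v{z}nin, \emph{Funktionen- und Relationenalgebren}, DVW, Berlin, 1979.

\bibitem{Siggers} M.~Siggers, \emph{A strong Mal'cev condition for locally finite varieties omitting the unary type}, Algebra Universalis, 64 (2010), pp.~15--20.

\bibitem{Szczepara} B.~Szczepara, \emph{Minimal Clones Generated by Groupoids}, PhD thesis, Universit\'e de Montr\'eal, 1996.

\bibitem{Szendrei} \'A.~Szendrei, \emph{A survey on strictly simple algebras and minimal varieties}, in Universal Algebra and Quasigroup Theory, Heldermann, 1992, pp.~209--239.

\bibitem{TZ} J.~Thapper and S.~\v{Z}ivn\'y, \emph{The power of Sherali--Adams relaxations for general-valued CSPs}, SIAM J. Comput., 46 (2017), pp.~1241--1279; arXiv:1606.02577.

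\bibitem{Uppman} H.~Uppman, \emph{The complexity of three-element Min-Sol and conservative Min-Cost-Hom}, in Proc. ICALP 2013.

\bibitem{Valeriote} M.~Valeriote, \emph{A subalgebra intersection property for congruence distributive varieties}, Canad. J. Math., 61 (2009), pp.~451--464.

\bibitem{Zhuk} D.~Zhuk, \emph{A proof of the CSP dichotomy conjecture}, J. ACM, 67 (2020), article 30.

\bibitem{Zuckerman} D.~Zuckerman, \emph{Linear degree extractors and the inapproximability of Max Clique and Chromatic Number}, Theory Comput., 3 (2007), pp.~103--128.

\end{thebibliography}
\end{document}
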